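# Defect TQFTs in every dimension: their n-categories and automatic semisimplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carqueville, Meusburger and Schaumann associated a linear Gray category with duals to every 3-dimensional defect TQFT. We associate a linear weak $n$-category with adjoints to every $n$-dimensional defect TQFT. We then prove a structure theorem that is new already for $n=3$. In characteristic zero, if the elementary defects of dimension at least two have semisimple algebras of local operators, then the categories of line defects are finite semisimple. For $n\ge5$ we require the link of the line to have a handle decomposition. The theory need not be unitary or extended. As a by-product, an oriented 4-dimensional Atiyah TQFT over $\mathbb C$ with $Z(S^3)=\mathbb C$ cannot detect exotic smooth structures on closed manifolds.

## 1. Introduction

### 1.1 Known results

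A defect TQFT is a symmetric monoidal functor $Z:\mathrm{Bord}^{\rm def}_n(\mathbb D)\to\mathrm{Vect}_\Bbbk$. It determines a pivotal 2-category when $n=2$ [DKR], and a Gray category with duals $\mathcal T_Z$ when $n=3$ [CMS, Theorem 1.1]. An analogue for $n>3$ is stated as an expectation in [CRS, §4]. Müller [Mü] proposes a description by higher dagger categories and proves it for a class of fully extended theories, assuming the stratified cobordism hypothesis. I know of no earlier construction for arbitrary defect TQFTs with $n>3$.

Semisimplicity of defect categories is known under extra hypotheses: reflection positivity (see [HLS, Appendix A]), or a given extension to a 2-functor [BDSV, Appendix A]. In dimension two, a semisimple closed sector forces a semisimple open sector [MS]. In dimension four, Reutter [Re] proves insensitivity to smooth structure assuming that *both* algebras $Z(S^3)$ and $Z(S^2\times S^1)$ are semisimple.

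### 1.2 Setting

Fix $n\ge2$ and a defect TQFT $Z$ in the sense of [CRS, §2]. For $n=3$ without point labels this is the notion of [CMS].

The defect data consist of sets $D_j$ of labels for $j$-dimensional defects. Each $d\in D_j$ has a link $\Lambda_d$, a decorated stratified sphere of dimension $n-j-1$. For $m\le n$, a *defect $m$-manifold* is an oriented manifold with smooth, oriented, labelled strata, locally modelled on $\mathbb R^{j-n+m}\times\mathrm{cone}(\Lambda_d)$ with either orientation. Isomorphisms are homeomorphisms that restrict to diffeomorphisms of strata and preserve labels and orientations.

Boundaries and faces are collared, and corners are rounded. A bar denotes orientation reversal, and $I=[0,1]$. Every closed defect $(n-1)$-manifold $\Sigma$ is dualisable, so $Z(\Sigma)$ is finite-dimensional and $Z(\Sigma\times S^1)=\dim Z(\Sigma)$ in $\Bbbk$.

For a compact defect $(n-2)$-manifold $P$ put
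$$A(P)=Z\big(\partial(P\times D^2)\big).$$
This is a commutative algebra. Its product is given by the bordism obtained from $P\times D^2$ by removing $P'\times D'$ and $P'\times D''$. Here $P'$ is $P$ minus a collar, and $D',D''$ are disjoint small discs.

The algebra depends only on the interior of $P$. Indeed, it is the colimit of the spaces $Z(\partial K)$ over compact codimension-zero submanifolds $K\subset\operatorname{int}P\times\mathbb R^2$ with bicollared boundary. Reflecting $D^2$ gives $A(\bar P)\cong A(P)$.

Write $C\Lambda_d$ for the closed cone. For $d\in D_j$ with $j\ge2$, the *algebra of local operators on $d$* is
$$A_d=A(D^{j-2}\times C\Lambda_d).$$
For a bulk label this is $Z(S^{n-1})$.

Call $P$ *tame* if it is built from $\emptyset$ by attaching finitely many handles $D^i\times Q$ along $S^{i-1}\times Q$, where $Q=D^l\times C\Lambda_d$ with either orientation. Compact smooth manifolds are tame. So are defect manifolds of dimension at most two: take discs around the vertices, then strips along the edges, then handles for the rest. Thus tameness is no restriction when $n\le4$.

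A linear category is *finite semisimple* if its Cauchy completion, obtained by adding direct sums and summands, is semisimple with finitely many simple objects.

### 1.3 Results

**Theorem A.** Over any field, $Z$ gives rise to a weak $n$-category $\mathbf T$, in the sense of Trimble–Cheng and hence of Batanin, with the following properties.

1. For $k<n$, the $k$-cells are defect diagrams in the $k$-cube. The $n$-cells $X\to Y$ form the vector space $Z(S_{X,Y})$, where $S_{X,Y}$ is the sphere glued from $X$ and $Y$. All compositions of $n$-cells are multilinear.
2. Every $k$-cell $X$ with $0<k<n$ has a two-sided adjoint $X^\dagger$, and $X^{\dagger\dagger}=X$.
3. Let $a,b$ be parallel $(n-2)$-cells, and let $L(a,b)$ be the defect $(n-2)$-sphere glued from them. The category $\mathbf T(a,b)$ has a nondegenerate trace. The matrix $(\dim\mathrm{Hom}(X,Y))_{X,Y}$ has rank at most $\dim Z(L(a,b)\times S^1)$ over $\Bbbk$.

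In the next three statements, $\Bbbk$ is algebraically closed of characteristic zero.

**Theorem B.**

1. If $P$ is tame and $A_d$ is semisimple for every label $d$ occurring in $P$, then $A(P)$ is semisimple.
2. If $L=L(a,b)$ is tame and $A_d$ is semisimple for every label occurring in $L$, then $\mathbf T(a,b)$ is finite semisimple. It has at most $\dim Z(L\times S^1)$ simple objects.

Nothing is assumed about the line defects themselves. There may be infinitely many line labels.

**Corollary C.** Let $n=3$ and let $\mathcal T_Z$ be the Gray category of [CMS]. The following are equivalent:

- $A_d$ is semisimple for all $d\in D_3\sqcup D_2$;
- $\mathcal T_Z(\alpha,\beta)$ is finite semisimple for all parallel 1-morphisms $\alpha,\beta$.

In that case each $\mathcal T_Z(\alpha,\alpha)$ completes to a pivotal multifusion category. For a bulk label $u$, the single condition $A_u=\Bbbk$ already implies that $\mathcal T_Z(1_u,1_u)$ completes to a braided fusion category.

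**Corollary D.** Let $Z$ be an ordinary oriented $n$-dimensional TQFT with $Z(S^{n-1})$ semisimple. For every $m\ge1$ and every closed oriented $(n-1-m)$-manifold $M$, the algebra $Z(M\times S^m)$, with the pair-of-pants product of $S^m$, is semisimple. For $n=4$, the theory takes equal values on closed smooth manifolds related by an orientation-preserving homeomorphism.

The condition on surfaces in Corollary C is independent of the condition on the bulk. Take one bulk label, one surface label $\alpha$ and no line labels, and apply a 2-dimensional TQFT to the surface strata. Then $A_u=\Bbbk$, while $A_\alpha$ is an arbitrary commutative Frobenius algebra.

Theorem A gives a weak $n$-category with two-sided adjoints. I do not construct the semistrict model expected in [CRS] or the full higher dagger structure of [Mü].

**Sources of ideas.** Combining operadic enrichment with manifolds in cubes was proposed by Cheng and Gurski [CG] for cobordisms. Taking diagrams modulo evaluation follows [MW]. The growth argument in §4 is a variant of one of Etingof and Penneys [EP], and §4 also uses a theorem of Coulembier, Stroiński and Zorman [CSZ]. The main new step is the gluing result, Proposition 5.1.

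## 2. Compactification to two dimensions

Let $L$ be a closed defect $(n-2)$-manifold. A *filling* of $L$ is a compact defect $(n-1)$-manifold with boundary $L$. Let $F$ be an open–closed surface whose free boundary components $c$ are labelled by fillings $X_c$. Put
$$F_L=(F\times L)\cup\bigcup_c(c\times X_c).$$
This construction respects diffeomorphisms, gluing and disjoint union. Hence $F\mapsto Z(F_L)$ is a 2-dimensional open–closed TQFT.

Its closed sector is the Frobenius algebra $A(L)$, with counit $\epsilon$. Its open sector is a category $\mathcal C_L$ whose objects are the fillings, with
$$\mathrm{Hom}(X,Y)=Z\big(\bar X\cup(I\times L)\cup Y\big).$$
The standard sewing relations [MS, LP] give the following.

- **(O1)** There are functionals $\theta_X$ on $\mathrm{End}(X)$ such that $\theta_X(gf)=\theta_Y(fg)$ is a nondegenerate pairing of $\mathrm{Hom}(X,Y)$ with $\mathrm{Hom}(Y,X)$.
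- **(O2)** The algebra $A(L)$ acts centrally on $\mathcal C_L$. Define $[f]\in A(L)$ by $\epsilon(z[f])=\theta_X(zf)$ for all $z\in A(L)$. Then $[zf]=z[f]$ and $\theta_X(f)=\epsilon([f])$.
- **(O3)** (Cardy relation.) For $f\in\mathrm{End}(X)$ and $g\in\mathrm{End}(Y)$, the scalar $\epsilon([f][g])$ is the trace of $h\mapsto ghf$ on $\mathrm{Hom}(X,Y)$.

These properties pass to the Cauchy completion. For direct sums, add the diagonal entries, and for summands, restrict.

**Lemma 2.1** (cf. [MS]). In the Cauchy completion of $\mathcal C_L$:

1. The matrix $(\dim\mathrm{Hom}(X,Y))$ has rank at most $\dim A(L)$. In particular, a family of objects with $\dim\mathrm{Hom}(X_i,X_j)=\delta_{ij}$ has at most $\dim A(L)$ members.
2. If $A(L)$ is semisimple, then every $\mathrm{End}(X)$ is semisimple.

*Proof.* By (O3), $\dim\mathrm{Hom}(X,Y)=\epsilon([1_X][1_Y])$. This proves (1).

For (2), let $f$ lie in the radical of $\mathrm{End}(X)$. For every $z\in A(L)$, the scalar $\epsilon(z[f]^2)$ is the trace of the nilpotent operator $h\mapsto zfhf$, so it vanishes. Thus $[f]^2=0$. Since $A(L)$ is commutative and semisimple, $[f]=0$, and so $\theta_X(f)=0$. The radical is therefore an ideal on which $\theta_X$ vanishes. By (O1) it is zero. ∎

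We use the standard fact that a Cauchy complete linear category with finite-dimensional Hom spaces is semisimple if all its endomorphism algebras are.

## 3. Proof of Theorem A

### 3.1 Weak n-categories

We recall the definition from [CG, Ch]. Put $\mathcal V_0=\mathrm{Set}$. Suppose given a category $\mathcal V_r$ with finite products and a nonsymmetric operad $O_r$ in it. An object $\mathcal A$ of $\mathcal V_{r+1}$ consists of a set of objects, hom-objects $\mathcal A(a,b)\in\mathcal V_r$, and morphisms
$$O_r(m)\times\mathcal A(a_0,a_1)\times\dots\times\mathcal A(a_{m-1},a_m)\to\mathcal A(a_0,a_m)\qquad(m\ge0)$$
compatible with the composition and unit of $O_r$. Morphisms of $\mathcal V_{r+1}$ preserve this structure strictly.

An object of $\mathcal V_r$ has cells of dimensions $0,\dots,r$. It is *contractible* if it is nonempty, any two parallel $j$-cells with $j<r$ are joined by a $(j+1)$-cell, and parallel $r$-cells are equal. All 0-cells count as parallel.

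If every $O_r(m)$ is contractible, the objects of $\mathcal V_n$ are called *weak $n$-categories*. Cheng [Ch] proves that they are then the algebras for a contractible globular operad, as in Batanin's definition. Identities, binary composites and coherence cells are supplied by cells of the operads.

*Equivalence* of parallel cells is defined by downward induction. For $n$-cells it means equality. Two $k$-cells with $k<n$ are equivalent if there are $(k+1)$-cells in both directions whose composites are equivalent to identities. An *adjunction* consists of a unit and a counit whose two zigzag composites are equivalent to identities.

### 3.2 Weak n-categories from sheaves

Let $U\subset\mathbb R^j$ and $V\subset\mathbb R^i$ be open, with $i\le j$. A *flag map* $f:U\to V$ is a smooth map with $\partial_bf_a=0$ for $b<a$ and $\partial_af_a>0$. Flag maps are closed under composition and under $f\mapsto\mathrm{id}_{\mathbb R}\times f$. An *$r$-sheaf* is a sheaf of sets on the open subsets of $\mathbb R^0,\dots,\mathbb R^r$, contravariant for flag maps.

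Let $F$ be an $r$-sheaf with $r\ge1$, and let $a,b\in F(\mathbb R^0)$. Define an $(r-1)$-sheaf by
$$\Omega_{a,b}F(U)=\{X\in F(\mathbb R\times U):\ X=a\text{ near }(-\infty,0]\times U,\ \ X=b\text{ near }[1,\infty)\times U\}.$$
The *0-cells* of $F$ are the elements of $F(\mathbb R^0)$. Its *$j$-cells* are the $(j-1)$-cells of the sheaves $\Omega_{a,b}F$.

Thus a $j$-cell is an element $X\in F(\mathbb R^j)$ with the following property for each $i\le j$. Near $\{x_i\le0\}$ it is pulled back from its $(i-1)$-dimensional source along $(x_1,\dots,x_{i-1})$. Near $\{x_i\ge1\}$ it is likewise pulled back from its target. By compactness of the cube, these conditions hold on $\{x_i<2\varepsilon\}$ and $\{x_i>1-2\varepsilon\}$ for all sufficiently small $\varepsilon>0$. We call such $\varepsilon$ *small*.

Consider the little intervals operad
$$\mathcal I(m)=\{0\le p_1<q_1<\dots<p_m<q_m\le1\}\subset\mathbb R^{2m}.$$
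We identify $\mathcal I(m)$ with the sheaf of smooth maps into it. There are maps of sheaves
$$\gamma:\mathcal I(m)\times\Omega_{a_0,a_1}F\times\dots\times\Omega_{a_{m-1},a_m}F\to\Omega_{a_0,a_m}F,$$
defined as follows. Put $q_0=-\infty$ and $p_{m+1}=\infty$. On the open set $q_{l-1}(u)<x<p_{l+1}(u)$, pull back the $l$-th input along the flag map
$$(x,u)\mapsto\Big(\frac{x-p_l(u)}{q_l(u)-p_l(u)},\,u\Big).$$
Consecutive pieces both equal $a_l$ on their overlap, so they glue. For $m=0$ take the constant section $a_0$. The operad laws for $\gamma$ hold locally, by composition of affine maps in $x$. They therefore hold globally.

A *congruence* on $F$ is an equivalence relation on its $r$-cells that relates only parallel cells and, when $r\ge1$, satisfies two conditions:

- it restricts to a congruence on each $\Omega_{a,b}F$;
- $\gamma$ preserves it, where any two parallel top cells of $\mathcal I(m)$ are declared related.

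Parallelism is itself a congruence, and we always equip $\mathcal I(m)$ with it. Sheaves with congruence, and maps preserving the congruences, form a category with finite products.

**Lemma 3.1.** An $n$-sheaf with congruence determines a weak $n$-category. Its cells are the cells of the sheaf, with $n$-cells taken modulo the congruence.

*Proof.* We define by induction operads $O_r$ and product-preserving functors $\Pi_r$ from $r$-sheaves with congruence to $\mathcal V_r$. Put $\Pi_0F=F(\mathbb R^0)/{\sim}$.

Given $\Pi_r$, put $O_r=\Pi_r\mathcal I$. Let $\Pi_{r+1}F$ have objects $F(\mathbb R^0)$, hom-objects $\Pi_r\Omega_{a,b}F$, and composition $\Pi_r(\gamma)$. The axioms hold because $\Pi_r$ preserves products. The assignment $\Pi_{r+1}$ is a product-preserving functor because $\gamma$ is natural in $F$ and $\Omega$ commutes with products.

It remains to see that $O_r(m)$ is contractible. The set $\mathcal I(m)$ is nonempty and convex. Parallel cells $f,g$ are joined by $(1-\beta(t))f+\beta(t)g$, where $\beta$ is a smooth step function that is nonconstant only well inside $(0,1)$. Parallel top cells have been identified. ∎

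### 3.3 Defect diagrams and their evaluation

A *diagram* on an open set $U\subset\mathbb R^j$, $j\le n$, is a structure of defect $j$-manifold on $U$ whose strata are smooth submanifolds. Locally, a flag map is an orientation-preserving diffeomorphism followed by a projection. So diagrams pull back along flag maps, with strata oriented by pulling back their co-orientations.

For $j=n$ we also allow a closed discrete set of *punctures*, where the diagram is undefined. Each puncture carries two pieces of data:

- a germ of smooth identification of the diagram on a punctured neighbourhood with a product $\Sigma\times(-\infty,c)$, for a defect sphere $\Sigma$;
- a vector in $Z(\Sigma)$.

Sections of dimension $n$ are pulled back only along local diffeomorphisms, so these data pull back too. We obtain an $n$-sheaf $F$.

Let $X$ be a $j$-cell of $F$, and let $\varepsilon$ be zero or small. Fix a smooth convex function $r_\varepsilon\ge0$ on $\mathbb R$ with zero set $[\varepsilon,1-\varepsilon]$. Put $\rho_\varepsilon(x)=\sum_i r_\varepsilon(x_i)$.

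**Lemma 3.2.** For $\delta>0$, the sphere $\{\rho_\varepsilon=\delta\}$ is a defect $(j-1)$-manifold. The normalised gradient flow identifies $X$ on $\{\rho_\varepsilon>0\}$ with the product of this sphere and $(0,\infty)$.

*Proof.* Let $\rho_\varepsilon(x)>0$, and let $i$ be the least index with $x_i\notin[\varepsilon,1-\varepsilon]$. Near $x$, the diagram is pulled back along $(x_1,\dots,x_{i-1})$. Since $\partial_i\rho_\varepsilon(x)\neq0$, this projection restricts to a submersion on the level set. This proves the first claim.

Along the gradient line through $x$, the coordinates $x_1,\dots,x_{i-1}$ are constant and $x_i$ stays on the same side of $[\varepsilon,1-\varepsilon]$. So the flow preserves every stratum. ∎

For an $n$-cell $X$, let $S_X$ be the defect sphere $\{\rho_0=1\}$. It depends only on the source and target of $X$. Truncating the ball $\{\rho_0\le1\}$ at the punctures gives a bordism from their spheres to $S_X$. Applying $Z$ to this bordism and inserting the vectors gives
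$$\operatorname{ev}X\in Z(S_X).$$
Different truncations differ by cylinders, so this is well defined. Declare $X\sim X'$ if they are parallel and $\operatorname{ev}X=\operatorname{ev}X'$.

For small $\varepsilon$, choose $\delta$ so that the ball $V=\{\rho_\varepsilon\le\delta\}$ lies in the open unit cube. The region between $\partial V$ and $S_X$ is a bordism $c$, and it is invertible. To see this, let $c'$ run from $S_X$ to a large level set of $\rho_\varepsilon$, and let $c''$ run from there to a larger level set of $\rho_0$. By Lemma 3.2, $c'c$ and $c''c'$ are cylinders. Hence $c'$ is invertible, and so is $c$.

A given parallel source and target determine a diagram outside $V$ and near $\partial V$. Extend the collar of $\partial V$ to a product structure on $V$ minus a point, and attach any vector of $Z(\partial V)$ to that point. Since $Z(c)$ is invertible, every vector of $Z(S_X)$ is an evaluation. So the classes of $n$-cells with given source and target form the vector space claimed in Theorem A(1).

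**Lemma 3.3.** The relation $\sim$ is a congruence, and all compositions are multilinear in the evaluations.

*Proof.* Unwinding the definition, we must consider composites in each direction $x_i$. The inputs are composable $n$-cells $X_1,\dots,X_m$ and an $(n-i)$-cell $\phi$ of $\mathcal I(m)$. Put $y=(x_{i+1},\dots,x_n)$. In the composite, $X_l$ is inserted by the embedding
$$e_l(x)=\big(x_1,\dots,x_{i-1},\ p_l(y)+(q_l(y)-p_l(y))x_i,\ y\big).$$
Take $\varepsilon$ small for all cells under comparison.

Outside the disjoint balls $e_l(V)$, the composite depends only on $\phi$ and on the boundaries of the $X_l$. By functoriality of $Z$, its evaluation is a fixed linear map applied to $\bigotimes_l Z(c_l)^{-1}\operatorname{ev}X_l$. So it depends on the inputs only through their evaluations, and it does so multilinearly.

Now let $\phi'$ be parallel to $\phi$. The path $(1-t)\phi+t\phi'$ gives isotopies $e_l^t$. Multiply the velocity field of $e_l^t$ by a bump function of the first $i$ coordinates of the $l$-th cube, equal to 1 on $[\varepsilon,1-\varepsilon]^i$ and supported in $(0,1)^i$. The sum of these fields points in the direction $x_i$. It is supported in the unit cube, since $\phi=\phi'$ for $y$ outside a compact subset of $(0,1)^{n-i}$.

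Its time-one flow carries $e_l^0$ to $e_l^1$ on $[\varepsilon,1-\varepsilon]^i\times\mathbb R^{n-i}$. Off the images of these sets, both composites are pulled back from the same diagrams in $x_1,\dots,x_{i-1}$, and the flow fixes those coordinates. So the flow carries one composite to the other, including the punctures, and it is the identity near $\{\rho_0=1\}$. The two evaluations agree. ∎

Define $\mathbf T=\Pi_nF$. Lemmas 3.1 and 3.3 prove Theorem A(1).

### 3.4 Adjoints

**Lemma 3.4.** Two $k$-cells without punctures that are related by an ambient isotopy compactly supported in $(0,1)^k$ are equivalent.

*Proof.* For $k=n$ they define the same bordism. Let $k<n$, and let $h_s$ be an isotopy from $X$ to $Y$. For a step function $\beta$, the image of $X\times\mathbb R$ under $(x,t)\mapsto(h_{\beta(t)}x,t)$ is a $(k+1)$-cell $X\to Y$. The reversed isotopy gives a cell $Y\to X$.

Their composite $X\to X$ has the same form, with $\beta$ now compactly supported in $(0,1)$. Replacing $\beta$ by $s\beta$, $s\in I$, isotopes the composite to $1_X=X\times\mathbb R$. The other composite is treated symmetrically. Downward induction on $k$ finishes the proof. ∎

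Let $X:a\to b$ be a $k$-cell with $0<k<n$. Rotate $X\times\mathbb R$ by $\pi$ about $(\frac12,\frac12)$ in the $(x_k,x_{k+1})$-plane. The result is $X^\dagger\times\mathbb R$ for a $k$-cell $X^\dagger:b\to a$, and clearly $X^{\dagger\dagger}=X$.

Consider an orientation-preserving embedding of the band $[\varepsilon,1-\varepsilon]\times\mathbb R$ in that plane, with vertical ends. Transport $X\times\mathbb R$ along it, keeping $x_1,\dots,x_{k-1}$ fixed, and extend by $a\times\mathbb R^2$ and $b\times\mathbb R^2$ on the two sides. Upward pieces of the band carry $X$, and downward pieces carry $X^\dagger$. The cups and caps, in both orientations, give $(k+1)$-cells
$$1_a\to X^\dagger X,\qquad XX^\dagger\to1_b,\qquad 1_b\to XX^\dagger,\qquad X^\dagger X\to1_a.$$

The associativity and unit cells come from paths in the spaces $\mathcal I(m)$, so they only slide and rescale vertical bands. Each zigzag composite is therefore given by a single band that crosses the square and is standard near its ends.

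An embedded arc in a square is isotopic, relative to its ends, to the straight arc. By uniqueness of tubular neighbourhoods and isotopy extension, a compactly supported isotopy $g_t$ of the open square straightens the band. Put $x'=(x_1,\dots,x_{k-1})$, and let $\chi(x')$ be a bump function supported in $(0,1)^{k-1}$ and equal to 1 on $[\varepsilon,1-\varepsilon]^{k-1}$. Where $\chi\neq1$, the diagram does not depend on $z=(x_k,x_{k+1})$. Hence the isotopy
$$(x',z)\mapsto(x',g_{t\chi(x')}z)$$
carries the zigzag composite to an identity cell. Lemma 3.4 now gives Theorem A(2).

### 3.5 The top categories

Let $a,b$ be parallel $(n-2)$-cells. They determine a defect sphere $L=L(a,b)$ on $\{\rho_0=1\}\subset\mathbb R^{n-1}$. Each cell $X:a\to b$ gives a filling of $L$, and $S_{X,Y}\cong\bar X\cup(I\times L)\cup Y$.

Composition in the direction $x_n$ is given by a ball with two holes. Up to the invertible bordisms of §3.3, this is the preimage of a half-disc with two smaller half-discs removed, under the map
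$$x\mapsto\big(\rho_\varepsilon(x_1,\dots,x_{n-1}),\,x_n\big)\in[0,\infty)\times\mathbb R.$$
By Lemma 3.2 it is a product with $L$ away from the axis $\{0\}\times\mathbb R$. Near each of the three axis segments, it is the product of that segment with a filling. So it is the bordism of §2 attached to the open pair of pants.

Thus $\mathbf T(a,b)$ embeds fully faithfully in $\mathcal C_L$. Theorem A(3) follows from (O1) and Lemma 2.1(1). ∎

The same description applies to the categories $\mathcal T_Z(\alpha,\beta)$ of [CMS, §3.3]. There $S_{X,Y}$ is the boundary of a cube with bottom $X$, top $Y$ and sides $I\times L$, and composition is given by two vertically stacked holes. So $\mathcal T_Z(\alpha,\beta)$ embeds fully faithfully in $\mathcal C_L$, where $L$ is a circle with finitely many marked points.

## 4. An algebraic criterion

From now on $\Bbbk$ is algebraically closed of characteristic zero. We use two results about an algebra $B$ in a fusion category.

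- If $B$ has no nonzero nilpotent ideal, then its category of modules is semisimple. The main theorem of [CSZ] says that such an algebra is exact, and exact module categories over fusion categories are semisimple.
- If the category of $B$-modules is semisimple, then $B$ is separable [DMNO, Proposition 2.7].

For Frobenius algebras $B,B'$, we give $\mathrm{Hom}(B,B')$ the convolution product $f*g=\mu'(f\otimes g)\Delta$.

**Proposition 4.1.** Let $\mathcal E$ be a Cauchy complete linear braided pivotal category with finite-dimensional Hom spaces. Assume:

- **(a)** $\mathrm{End}(\mathbf 1)$ is semisimple;
- **(b)** for every nonzero $v:\mathbf 1\to X$ there is $w:X\to\mathbf 1$ with $wv\ne0$;
- **(c)** for every $X$, the sequence $\dim\mathrm{End}(X^{\otimes m})$ grows at most exponentially;
- **(d)** there is no infinite family of objects with $\dim\mathrm{Hom}(X_i,X_j)=\delta_{ij}$.

Let $B,B'$ be Frobenius algebras in $\mathcal E$. If the algebras $\mathrm{Hom}(B,\mathbf 1)$ and $\mathrm{Hom}(\mathbf 1,B')$ are semisimple, then so is $\mathrm{Hom}(B,B')$.

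*Proof.* By (a), $\mathbf 1=\bigoplus_i\mathbf 1_i$ with $\mathrm{End}(\mathbf 1_i)=\Bbbk$ and $\mathbf 1_i\otimes\mathbf 1_j=0$ for $i\ne j$. The braiding shows that $\mathcal E$ is the product of the braided categories $\mathbf 1_i\otimes\mathcal E$. So we may assume $\mathrm{End}(\mathbf 1)=\Bbbk$. The right pivotal trace $\operatorname{tr}$ is then scalar-valued, cyclic and multiplicative under $\otimes$.

*Step 1: $\mathcal E$ is a fusion category.* Suppose the radical of some $\mathrm{End}(X)$ is nonzero. Choose $g\ne0$ in its last nonzero power. By (b), applied to the mate $\mathbf 1\to X\otimes X^*$ of $g$, there is $h\in\mathrm{End}(X)$ with $\operatorname{tr}(hg)\ne0$. Then $f=hg$ satisfies
$$f^2=0,\qquad\operatorname{tr}f\neq0.$$

Let $f_i$ denote $f$ acting on the $i$-th factor of $X^{\otimes m}$. Let $T$ be the action of a braid with permutation $\pi$, so that $Tf_i=f_{\pi(i)}T$. Suppose $\pi(i)\ne i$ for some $i$, and put $G=\prod_{l\ne i}f_l$. Then
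$$\operatorname{tr}(Tf^{\otimes m})=\operatorname{tr}(f_{\pi(i)}TG)=\operatorname{tr}(TGf_{\pi(i)})=0,$$
because $G$ already contains the factor $f_{\pi(i)}$.

Choose a braid $T_\sigma$ for each $\sigma\in S_m$. We have shown that
$$\operatorname{tr}(T_\tau^{-1}T_\sigma f^{\otimes m})=\delta_{\sigma\tau}(\operatorname{tr}f)^m.$$
So the $T_\sigma$ are linearly independent, and $\dim\mathrm{End}(X^{\otimes m})\ge m!$ for all $m$. This contradicts (c). Hence $\mathcal E$ is semisimple. By (d) it has finitely many simple objects.

*Step 2: $B$ and $B'$ are separable.* Let $J\subset B'$ be a nilpotent ideal. Then $\mathrm{Hom}(\mathbf 1,J)$ is a nilpotent ideal of $\mathrm{Hom}(\mathbf 1,B')$, so it is zero. By semisimplicity of $\mathcal E$, also $\mathrm{Hom}(J,\mathbf 1)=0$. Thus the counit vanishes on $J$, and the Frobenius pairing vanishes on $J\otimes B'$. Nondegeneracy gives $J=0$. By the two quoted results, $B'$ is separable.

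The Frobenius pairing gives an anti-isomorphism between the algebras $\mathrm{Hom}(\mathbf 1,B)$ and $\mathrm{Hom}(B,\mathbf 1)$. So the same argument applies to $B$.

*Step 3: the convolution algebra.* By separability, every $B$–$B'$-bimodule is a summand of a free bimodule $B\otimes X\otimes B'$. Free bimodules are projective because $\mathcal E$ is semisimple. Hence the category of bimodules is semisimple.

The object $B\otimes B'$ is cofree as a left $B$-comodule and free as a right $B'$-module. Therefore
$$f\mapsto(1\otimes\mu')(1\otimes f\otimes1)(\Delta\otimes1)$$
is a bijection from $\mathrm{Hom}(B,B')$ onto the endomorphisms of $B\otimes B'$ that respect both structures. It turns convolution into composition. Over a Frobenius algebra, comodule maps are the same as module maps. So $\mathrm{Hom}(B,B')$ is the endomorphism algebra of a bimodule, and it is semisimple. ∎

## 5. Gluing

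**Proposition 5.1.** Let $P=P_1\cup_MP_2$ be obtained by gluing compact defect $(n-2)$-manifolds along a common face $M$ of their boundaries. The face may itself have boundary. If $A(P_1)$, $A(P_2)$ and $A(I\times M)$ are semisimple, then so is $A(P)$.

*Proof.* If $M=\emptyset$, then $A(P)=A(P_1)\otimes A(P_2)$ and we are done. So assume $n\ge3$. We build a category to which Proposition 4.1 applies.

*Step 1: a dimensional reduction.* Put $N=\partial M$ and $M_1=M$. Write $\partial P_1=M_0\cup_NM_1$ and $\partial P_2=M_1\cup_NM_2$. Using collars, regard $P_i$ as a bordism $M_{i-1}\to M_i$ whose side is $I\times N$.

A *colouring* of a smooth oriented manifold $Y$ consists of disjoint neat hypersurfaces, called walls, and a colour $0$, $1$ or $2$ on each complementary region. Each wall must separate a colour $i-1$ from the colour $i$. Let $H_i$ be the union of the walls of this type. Thicken the walls to $H_i\times I$, and let $Y_i$ be the remaining part of colour $i$.

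Let $W$ be a compact oriented smooth manifold with corners, of dimension at most four, with a coloured face $Y$. Define
$$R(W,Y)=(W\times N)\ \cup\ \bigcup_{i=0}^2(Y_i\times M_i)\ \cup\ \bigcup_{i=1}^2(H_i\times P_i).$$
The last two groups of pieces are glued to each other along $H_i\times M_{i-1}$ and $H_i\times M_i$. Their union has a face $Y\times N$, along which $W\times N$ is attached.

The result is a defect manifold of dimension $\dim W+n-4$. Its boundary is $R$ of the rest of $\partial W$. The construction respects diffeomorphisms and gluing along the rest of $\partial W$. When $n=3$ we have $N=\emptyset$, and only $Y$ matters.

To a coloured 2-sphere $S=\partial D^3$ assign the vector space $Z'(S)=Z(R(D^3,S))$. Now let $Y=D^3\setminus\bigcup_l\operatorname{int}V_l$ be a coloured ball with holes. Put
$$W=(D^3\times[0,2])\setminus\bigcup_l\big(\operatorname{int}V_l\times[0,1)\big),$$
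with coloured face $Y\times0$. The rest of $\partial W$ consists of one 3-ball for each boundary sphere of $Y$. So $Z(R(W,Y))$ is a linear map
$$\bigotimes_lZ'(\partial V_l)\to Z'(\partial D^3).$$
These maps are compatible with inserting holed balls into holes. They are invariant under ambient isotopies of $D^3$ relative to its boundary, since such an isotopy extends to $D^3\times[0,2]$ by the identity on the second factor.

*Step 2: the category.* Take as objects the words in two letters $B_0,B_2$. Draw a word as a square of colour 1 containing a row of discs of colours 0 and 2. Let $\mathrm{Hom}(X,X')$ be $Z'$ of the boundary of the cube with bottom $X$, top $X'$ and sides of colour 1.

Composition is given by two holes stacked vertically, and the tensor product by two holes side by side. Crossing tubes give a braiding, and bent tubes give duals. Each axiom of a braided pivotal category equates two ambient isotopic holed cubes, and therefore holds. This is the construction of $\mathrm{End}(1_u)$ in [CMS], which uses only holed balls. Let $\mathcal E$ be the Cauchy completion.

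Thickened tripods and capped tubes make $B_0$ and $B_2$ into Frobenius algebras. The axioms are isotopies of thickened planar trees. Put $B_1=\mathbf 1$.

*Step 3: conditions (b) and (d).* Let
$$K=(D^2\times N)\cup(S^1\times M),$$
which is $R$ of a disc whose boundary has colour 1. A coloured square $X$ gives a filling $R(X\times I,X\times0)$ of $K$.

This embeds the category of words fully faithfully in $\mathcal C_K$, by the argument of §3.5. In detail, use coordinates $(y,t)\in(\mathbb R^2\times[0,\infty))\times\mathbb R$, with $t$ the direction of composition. The 4-manifold $W$ defining composition is a half-ball with two smaller half-balls removed. It is the preimage under $(|y|,t)$ of a half-disc with two half-discs removed. Away from the axis the fibre is a disc, which $R$ turns into $K$. Along the three axis segments, $R$ gives products of intervals with the three fillings.

So (O1) gives condition (b), and Lemma 2.1(1) gives condition (d).

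*Step 4: condition (c).* Let $w=B_{i_1}\cdots B_{i_m}$ be a word. Then $\mathrm{Hom}(\mathbf 1,w)=Z(\Sigma_w)$, where $\Sigma_w$ is $R$ of a 3-ball with a row of $m$ coloured discs on its boundary. Cut this ball by parallel discs into two end pieces and $m$ slabs, each slab meeting one coloured disc. This writes $\Sigma_w$ as a composite of $(n-1)$-dimensional bordisms
$$\emptyset\to K\xrightarrow{T_{i_1}}K\to\cdots\xrightarrow{T_{i_m}}K\to\emptyset.$$
The end pieces and the bordisms $T_0,T_2$ do not depend on $w$. Taking the product with a circle gives
$$\dim\mathrm{Hom}(\mathbf 1,w)=Z(\Sigma_w\times S^1)=\lambda\,t_{i_m}\cdots t_{i_1}v.$$
Here $t_i=Z(T_i\times S^1)$ acts on the finite-dimensional space $Z(K\times S^1)$, and $v$ and $\lambda$ are a fixed vector and covector.

The matrix entries of $v,\lambda,t_0,t_2$ generate a finitely generated field of characteristic zero, which embeds in $\mathbb C$. Taking norms gives a constant $C$ with $\dim\mathrm{Hom}(\mathbf 1,w)\le C^{m+1}$ for all words of length $m$.

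Every object $X$ of $\mathcal E$ is a summand of a finite sum of words, and $\mathrm{End}(X^{\otimes m})\cong\mathrm{Hom}(\mathbf 1,X^{\otimes m}\otimes X^{*\otimes m})$. Condition (c) follows.

*Step 5: identifying the algebras.* Put
$$Q_{11}=I\times M,\qquad Q_{01}=P_1,\qquad Q_{12}=P_2,\qquad Q_{02}=P.$$
We claim that $A(Q_{ij})\cong\mathrm{Hom}(B_i,B_j)$ as algebras in all four cases.

Let $J$ be a vertical interval coloured $i,\dots,j$ from bottom to top. Then $R(J\times I,J\times0)$ is $Q_{ij}$ with collars attached. Hence
$$Q_{ij}\times D^2\cong R(J\times D^2\times I,\ J\times D^2\times0).$$
It follows that $A(Q_{ij})=Z'(\partial(J\times D^2))$. The two smaller copies of $Q_{ij}\times D^2$ that define the product correspond to two holes placed side by side in the cylinder $J\times D^2$. Each hole crosses all of the horizontal walls.

If $i=0$, the region of colour 0 in this holed cylinder is the bottom slab with two dents. Shrink it by an isotopy to a thickened planar tripod joining the bottom of the cylinder to the bottoms of the two holes. This tripod is the comultiplication of $B_0$. If $j=2$, the top region shrinks in the same way to the multiplication of $B_2$.

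On each of the three boundary spheres, the isotopy shrinks the polar caps to small discs. This identifies $A(Q_{ij})$ with $\mathrm{Hom}(B_i,B_j)$, and the product becomes $\mu(f\otimes g)\Delta$. The claim is proved.

Our hypotheses now say that $\mathrm{End}(\mathbf 1)$, $\mathrm{Hom}(B_0,\mathbf 1)$ and $\mathrm{Hom}(\mathbf 1,B_2)$ are semisimple. By Proposition 4.1, so is $\mathrm{Hom}(B_0,B_2)\cong A(P)$. ∎

## 6. Proofs of Theorem B and the corollaries

**Proof of Theorem B.** Let $d\in D_j$ have $A_d$ semisimple, and let $Q=D^l\times C\Lambda_d$ with $i+l=j-2$. We first show, by induction on $i$, that $A(I\times S^{i-1}\times Q)$ is semisimple.

For $i=0$ the manifold is empty and the algebra is $\Bbbk$. For $i\ge1$, cut $S^{i-1}$ into hemispheres. Each of the two resulting pieces has algebra $A_d$. The thickened gluing face is $I\times S^{i-2}\times(I\times Q)$, whose algebra is semisimple by induction. So Proposition 5.1 applies.

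Now build $P$ from $\emptyset$ one handle at a time. Each handle $D^i\times Q$ has algebra $A_d$ for a label $d$ occurring in $P$. Its thickened attaching face has a semisimple algebra by the previous paragraph. By Proposition 5.1, each attachment preserves semisimplicity. This proves (1).

For (2), $A(L)$ is semisimple by (1). By Lemma 2.1, the Cauchy completion of any full subcategory of $\mathcal C_L$ is then semisimple, with at most $\dim A(L)=\dim Z(L\times S^1)$ simple objects. By §3.5 this applies to $\mathbf T(a,b)$. ∎

**Proof of Corollary C.** By §3.5, $\mathcal T_Z(\alpha,\beta)$ embeds fully faithfully in $\mathcal C_L$ for a marked circle $L$. This circle is tame and its labels lie in $D_3\sqcup D_2$. So the first condition implies the second, by the proof of Theorem B(2).

Conversely, $A_u=\mathrm{End}(1_{1_u})$ for $u\in D_3$, and $A_\alpha=\mathrm{End}(1_\alpha)$ for $\alpha\in D_2$. These are endomorphism algebras in categories of the stated form, so the second condition implies the first.

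The pivotal and braided structures are those of [CMS]. For $\mathcal T_Z(1_u,1_u)$, the only label occurring in $L$ is $u$, and the unit has endomorphism algebra $A_u$. This gives the last assertion. ∎

**Proof of Corollary D.** An ordinary TQFT is a defect TQFT with a single bulk label and no other labels. Apply Theorem B(1) to the smooth manifold $P=M\times D^{m-1}$, for which $A(P)=Z(M\times S^m)$.

For $n=4$, take $M=S^1$ and $m=2$. This algebra is the fusion algebra of [Re]. So both $Z(S^3)$ and the fusion algebra are semisimple, which is the definition of a semisimple theory in [Re]. Reutter proves that such a theory takes equal values on closed oriented smooth 4-manifolds related by an orientation-preserving homeomorphism. ∎
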